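\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\kk}{{\rangle\!\rangle}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\ha}{\widehat{\mathbf a}}
\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\ot}{\otimes}
\newcommand{\sq}{\square}
\newcommand{\bsq}{\blacksquare}
\newcommand{\Ml}{M_{\rm Loc}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Two-species reduction of the matrix product solution\\
to an inhomogeneous multi-species TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Arita and Mallick's matrix product formula for the
multi-species TASEP on a ring with species-dependent rates, and of the
graphical formula conjectured by Ayyer and Linusson. The matrices describe a
priority queue. On two adjacent sites, only the two smallest letters offered
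to this queue play a role. The whole quadratic algebra, for any number of
species, therefore reduces to two identities for vectors with four terms.
\end{abstract}

\section{Introduction}\label{sec:intro}

Stationary states of interacting particle systems often turn out to be
generating functions of simple combinatorial objects. For the $N$-species
totally asymmetric simple exclusion process ($N$-TASEP) on a ring, these
objects are the multiline queues of Ferrari and Martin \cite{FM}. Motivated by
Lam's random walks in affine Weyl groups \cite{Lam}, Lam and Williams \cite{LW}
introduced a version in which each species has its own hopping rate. Ayyer and
Linusson \cite{AL} conjectured that its stationary state is obtained by giving
each multiline queue a monomial weight. Arita and Mallick \cite{AM} proved
this formula by means of a matrix product representation, and their theorem
has since been used in work on product formulas \cite{AS} and on Schubert
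polynomials \cite{KW}.

The difficulty in \cite{AM} lies in a local identity, the hat relation. It is
split there into six families of quadratic relations among $(N-1)$-fold tensor
products, to be verified by substitution. The first family takes five cases,
and the other five families are left to the reader. Other methods are known
when the rates do not depend on the species: Markov chains on multiline queues
\cite{FM,MV}, the tetrahedron equation \cite{KMO} and the Yang--Baxter
equation \cite{ANP}. For unequal rates, there are combinatorial proofs when
$N=2$ \cite{AL,Man}. A second proof for general $N$, by Linusson and Martin,
is announced in \cite{AL}; we know of no available text of it.

Here we prove the results of \cite{AM}, for all $N$ and all rates, without
examining the quadratic relations one by one. We fix the state of the queue
and two incoming letters, and keep all possible outputs together in one
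vector. This vector has only two possible forms, and each is dealt with by a
two-species computation of a few lines. This reduction is the new ingredient.
The operators are those of \cite{AM}, and the passage from a hat relation to
a conjugation matrix is the telescoping argument of \cite{AAMP}, which extends
that of \cite{DEHP}. The reading of the operators as a priority queue goes
back to \cite{FM,EFM}; in \cite{AM} it serves to compare the matrices with the
graphical construction, once the algebra has been established. None of the
results of these papers is assumed below.

Section \ref{sec:def} introduces the model. The matrix product solution is
stated and proved in section \ref{sec:MPA}. Ayyer and Linusson's formula is
deduced from it in section \ref{sec:graph}, and section \ref{sec:conc}
contains some final comments.

\section{Definition of the model}\label{sec:def}

A configuration is a word $\bj=j_1\cdots j_L$ in the letters $1,\dots,N+1$,
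with sites numbered modulo $L$. Given rates $x_1,\dots,x_N>0$, two adjacent
letters $ab$ with $a<b$ are exchanged at rate $x_a$. The Markov matrix is thus
\begin{equation}\label{eq:M}
 M=\sum_{i=1}^L(\Ml)_{i,i+1},\qquad
 \Ml|ab\rangle=\begin{cases}
 x_a\big(|ba\rangle-|ab\rangle\big)&(a<b),\\ 0&(a\ge b).\end{cases}
\end{equation}
We use the same symbol $\Ml$ for every number of species. We put $y_a=1/x_a$
and often write $\sq$ for the largest letter $N+1$. The bracket $[\,\cdot\,]$
is $1$ if the condition inside it holds, and $0$ otherwise.

The sector $m=(m_1,\dots,m_{N+1})$ consists of the words with $m_a$ copies of
each letter $a$, and $M_m$ is the restriction of $M$ to it. As in \cite{AM},
all sectors are {\it basic}, that is, every $m_a$ is positive. This is no
loss, since absent species can be dropped from the alphabet. The dynamics in a
sector is irreducible,\footnote{By breaking ties among equal letters, it is
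enough to treat $L$ distinct letters. The letter $1$ can always jump, and
$L-1$ such jumps rotate the word by one site, so only the cyclic order
matters. Any jump in the ring obtained by deleting the $1$ can be imitated,
after moving the $1$ out of the way if necessary. By induction on $L$, the
other letters can be put in any cyclic order. The $1$ can then be moved to
any gap.} so the kernel of $M_m$ is spanned by the stationary state.

We write $m'=(m_1,\dots,m_{N-1},m_N+m_{N+1})$ for the $(N-1)$-species sector
obtained by merging the two largest letters. Repeated merging ends at the
sector $(L)$, which has the single word $1\cdots1$ and the Markov matrix $0$.

\section{Matrix product Ansatz from a priority queue}\label{sec:MPA}

A {\it queue} $Q$ is a multiset made of finitely many letters from
$\{1,\dots,N-1\}$ and an unlimited supply of the letter $N$. We write $Q+k$
and $Q-k$ for the insertion and the removal of one letter $k$; for $k=N$ these
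leave $Q$ unchanged. The queue with no letter smaller than $N$ is denoted by
$\emptyset$.

At each site, a letter $k$ joins the queue. Then either the smallest letter
$r$ leaves and is the output, with weight $1$, or nothing leaves and the
output is $\sq$, with weight $y_r$. This rule defines operators
$a_{jk}=a^{(N)}_{jk}$ on the vector space with basis $\{|Q\kk\}$. For
$1\le j,k\le N$ and $r=\min(Q+k)$,
\begin{equation}\label{eq:a}
\begin{aligned}
 a_{jk}|Q\kk&=[j=r]\,|Q+k-r\kk, &\qquad a_{\sq k}|Q\kk&=y_r\,|Q+k\kk,\\
 \widehat a_{jk}|Q\kk&=0, & \widehat a_{\sq k}|Q\kk&=|Q+k\kk .
\end{aligned}
\end{equation}
The auxiliary operators in the second line describe a site whose output is
always $\sq$, with weight $1$. We collect the operators in $(N+1)\times N$
matrices $\ba$ and $\ha$.

These are exactly the matrices of \cite{AM}. To see this, identify $|Q\kk$
with $|\mu_1\kk\ot\cdots\ot|\mu_{N-1}\kk$, where $\mu_\nu$ counts the letters
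$\nu$ in $Q$. For $\nu<N$, let $\epsilon_\nu$ raise $\mu_\nu$ by one, let
$\delta_\nu$ lower it by one (giving $0$ if $\mu_\nu=0$), let $A_\nu$ project
on $\mu_\nu=0$, and put $B_\nu=1-A_\nu$. With $\epsilon_N=\delta_N=B_N=1$, the
definition \eqref{eq:a} reads
\[
 a_{jk}=A_1\cdots A_{j-1}\delta_j\epsilon_k,\qquad
 a_{\sq k}=\sum_{r=1}^N y_rA_1\cdots A_{r-1}B_r\,\epsilon_k,\qquad
 \widehat a_{\sq k}=\epsilon_k .
\]
The rules $\delta_\nu\epsilon_\nu=1$ and $A_\nu\epsilon_\nu=0$ turn these into
the tensor products listed in \cite{AM}. We shall use only \eqref{eq:a}.

Three statements are proved in this section. The first is the hat relation
\begin{equation}\label{eq:hat}
 \Ml\,(\ba\ot\ba)-(\ba\ot\ba)\,\Ml=\ha\ot\ba-\ba\ot\ha ,
\end{equation}
where $\langle jj'|\ba\ot\ha|kk'\rangle=a_{jk}\widehat a_{j'k'}$, and likewise
for the other products. The second is the conjugation relation
\begin{equation}\label{eq:conj}
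 M_m\psi_m=\psi_mM_{m'},\qquad\text{where}\quad
 \langle\bj|\psi_m|\bk\rangle=\Tr\big(a_{j_1k_1}\cdots a_{j_Lk_L}\big)
\end{equation}
for $\bj$ in the sector $m$ and $\bk$ in the sector $m'$. The third is that
the stationary state of the sector $m$ is, up to normalization,
\begin{equation}\label{eq:stat}
 |\bar P_m\rangle=\psi_m\psi_{m'}\cdots\psi_{(m_1,L-m_1)}|1\cdots1\rangle ,
\end{equation}
and that this vector has the matrix product form
\begin{equation}\label{eq:MP}
 \langle\bj|\bar P_m\rangle=\Tr\big(X^{(N)}_{j_1}\cdots X^{(N)}_{j_L}\big),
 \qquad X^{(N)}_j=\sum_{k=1}^N a^{(N)}_{jk}\ot X^{(N-1)}_k,\quad X^{(0)}_1=1 .
\end{equation}
Traces are sums of diagonal entries; all of them will be seen to be finite.

\subsection{The two-species computation}\label{sec:two}

When the smallest available letter is $r$, the weighted sum of the outputs of
a site is
\[
 \phi_r=|r\rangle+y_r|\sq\rangle .
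\]
For two letters $s\le t\le N$, consider the vectors
\begin{alignat*}{2}
 U&=\phi_t\ot|s\rangle+y_s\,\phi_s\ot|\sq\rangle
 &&=|ts\rangle+y_t|\sq s\rangle+y_s|s\sq\rangle+y_s^2|\sq\sq\rangle,\\
 V&=\phi_s\ot\phi_t
 &&=|st\rangle+y_t|s\sq\rangle+y_s|\sq t\rangle+y_sy_t|\sq\sq\rangle .
\end{alignat*}
The only increasing pair in $U$ is $s\sq$. Since $x_sy_s=1$,
\begin{equation}\label{eq:U}
 \Ml U=|\sq s\rangle-|s\sq\rangle=|\sq\rangle\ot\phi_s-\phi_s\ot|\sq\rangle .
\end{equation}
If $s<t$, the increasing pairs in $V$ are its first two terms. Both are
exchanged at rate $x_s$, and they become the first two terms of $U$. The
remaining terms of $U$ and of $V$ are $y_s\,\phi_s\ot|\sq\rangle$ and
$y_s|\sq\rangle\ot\phi_t$, respectively. Hence
\begin{equation}\label{eq:V}
 \Ml V-x_s(U-V)=|\sq\rangle\ot\phi_t-\phi_s\ot|\sq\rangle\qquad(s<t).
\end{equation}

\subsection{The $N$-species case}\label{sec:N}

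\paragraph{The hat relation.}
Apply both sides of \eqref{eq:hat} to an input $|kk'\rangle$ and a queue
$|Q\kk$. The right site, with input $k'$, acts first. Letters are conserved,
so in each of the four terms an output $|jj'\rangle$ can only come with the
final queue $Q+k+k'-j-j'$, where an output $\sq$ removes nothing. We may
therefore omit the final queue and compare the weighted sums of outputs.

Let $s\le t$ be the two smallest letters of $Q+k+k'$, counted with
multiplicity, and let $r=\min(Q+k')$ be the smallest letter available at the
right site. In $\ha\ot\ba$ the right site gives $\phi_r$. In $\ba\ot\ha$ it
removes nothing, so the left site gives $\phi_s$. The right-hand side of
\eqref{eq:hat} is thus
\begin{equation}\label{eq:rhs}
 |\sq\rangle\ot\phi_r-\phi_s\ot|\sq\rangle .
\end{equation}
For $\ba\ot\ba$ there are two possibilities.
\begin{itemize}
\item[(a)] $k\ge r$. Then $r=s$. Either the right site outputs $s$ and the
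left site finds the minimum $t$, or the right site outputs $\sq$ with weight
$y_s$ and the left site finds the minimum $s$. The result is $U$.
\item[(b)] $k<r$. Then $k=s<t=r\le k'$. The right site gives $\phi_t$ and,
whatever its output, the left site finds the minimum $s$. The result is $V$.
\end{itemize}
If $k<k'$, the exchanged input $|k'k\rangle$ has the same $s$ and $t$, and it
falls under (a) because $k'>k\ge\min(Q+k)$. Consequently, in case (a) the term
$(\ba\ot\ba)\Ml$ gives $0$ if $k\ge k'$, and $x_k(U-U)=0$ if $k<k'$. In case
(b) it gives $x_s(U-V)$. In view of \eqref{eq:rhs}, the relation
\eqref{eq:hat} is precisely \eqref{eq:U} in case (a) and \eqref{eq:V} in case
(b). This proves it.

\paragraph{The conjugation relation.}
By \eqref{eq:a}, the operators $a_{Nk}$ and $\widehat a_{Nk}$ vanish on every
basis vector other than $|\emptyset\kk$. Every word $\bj$ of the sector $m$
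contains the letter $N$. So the product in \eqref{eq:conj} has rank at most
one, even if one factor carries a hat, and its trace is finite and cyclically
invariant. Let $T_i$ be this trace with a hat on the $i$th factor. Using
\eqref{eq:hat} on the sites $i$ and $i+1$, we get
\[
 \langle\bj|\,(\Ml)_{i,i+1}\,\psi_m-\psi_m\,(\Ml)_{i,i+1}\,|\bk\rangle
 =T_i-T_{i+1}.
\]
The sum over $i$ modulo $L$ vanishes, which is \eqref{eq:conj}.

\paragraph{The stationary state.}
Repeated use of \eqref{eq:conj}, together with $M_{(L)}=0$, gives
$M_m|\bar P_m\rangle=0$. The entries of $\psi_m$ are non-negative, and no
column is zero. Indeed, if $\bj$ is obtained from $\bk$ by changing $m_{N+1}$
letters $N$ into $\sq$, the queue $\emptyset$ contributes $y_N^{m_{N+1}}$ to
the trace. Hence the vector \eqref{eq:stat} is nonzero, and it is the
stationary state.

Finally, expand the trace in \eqref{eq:MP} as a sum of non-negative terms
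indexed by the words $\bk\in\{1,\dots,N\}^L$. A diagonal entry of
$a_{j_1k_1}\cdots a_{j_Lk_L}$ can be nonzero only if each letter $\nu<N$
enters the queue as often as it leaves, that is, only if $\bk$ lies in the
sector $m'$. Therefore
\[
 \Tr\big(X^{(N)}_{j_1}\cdots X^{(N)}_{j_L}\big)
 =\sum_{\bk\ {\rm in}\ m'}\langle\bj|\psi_m|\bk\rangle\,
 \Tr\big(X^{(N-1)}_{k_1}\cdots X^{(N-1)}_{k_L}\big),
\]
and \eqref{eq:MP} follows by induction on $N$.

\section{Graphical form of the stationary state}\label{sec:graph}

We now recall the weighted version \cite{AL} of Ferrari and Martin's
construction, with the conventions of \cite{AM}, and show that it computes the
entries of $\psi_m$.

\subsection{The algorithm of Ayyer and Linusson}

Write a word $\bk$ of the sector $m'$ on a lower line. On an upper line, place
a row $\bc=c_1\cdots c_L$ of $m_1+\cdots+m_N$ black boxes $\bsq$ and $m_{N+1}$
white boxes $\sq$.
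\begin{itemize}
\item[(i)] Treat the letters of $\bk$ that are smaller than $N$ in increasing
order, equal letters being taken in any order. From a letter $\nu$ at site
$i$, draw an arrow of value $\nu$ that visits the boxes $i,i-1,\dots$
cyclically and stops at the first unoccupied black box. Put $\nu$ in that box.
\item[(ii)] Put $N$ in the $m_N$ remaining black boxes and $N+1$ in the white
ones. The upper line now carries a word $F(\bc,\bk)$ of the sector $m$.
\item[(iii)] Give each white box the weight $y_r$, where $r$ is the smallest
value of an arrow visiting it, and $r=N$ if there is no such arrow. Let
$w(\bc,\bk)$ be the product of these weights.
\end{itemize}
For instance, $\bc=\bsq\sq\sq\bsq\sq\bsq$ and $\bk=312333$, with $N=3$, give
$F=144342$ and $w=y_1y_2y_3$.

A word $\bj$ of the sector $m$ determines a row $\bc$, whose white boxes are
at the letters $N+1$. With this row, put
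$W(\bj,\bk)=[F(\bc,\bk)=\bj]\,w(\bc,\bk)$. Ayyer and Linusson's formula states
that the stationary weights are given by the recursion
\begin{equation}\label{eq:AL}
 \langle\bj|\bar P_m\rangle
 =\sum_{\bk\ {\rm in}\ m'}W(\bj,\bk)\,\langle\bk|\bar P_{m'}\rangle .
\end{equation}
Iterating it gives a sum of monomials over stacks of $N$ rows of boxes, which
are the multiline queues.

\subsection{Equivalence with the matrix product}

By \eqref{eq:stat}, the formula \eqref{eq:AL} follows from the identity
\begin{equation}\label{eq:TrW}
 \Tr\big(a_{j_1k_1}\cdots a_{j_Lk_L}\big)=W(\bj,\bk),
\end{equation}
which we now prove. Let $\bc$ be the row determined by $\bj$. A {\it closed
trajectory} for $(\bc,\bk)$ is a family of queues $Q_i$, indexed modulo $L$,
such that
\[
 Q_i=\begin{cases}Q_{i+1}+k_i-r_i&(c_i=\bsq),\\ Q_{i+1}+k_i&(c_i=\sq),\end{cases}
 \qquad r_i=\min(Q_{i+1}+k_i).
\]
Its output is the word with $r_i$ at each black site $i$ and $N+1$ at each
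white site. Its weight is the product of the $y_{r_i}$ over the white sites.
By \eqref{eq:a}, the trace in \eqref{eq:TrW} is the total weight of the closed
trajectories with output $\bj$. It thus suffices to show that $(\bc,\bk)$ has
exactly one closed trajectory, and that its output and weight are
$F(\bc,\bk)$ and $w(\bc,\bk)$.

For existence, let $Q_i$ hold the values of the arrows that pass from box $i$
to box $i-1$, together with the supply of $N$'s. The values of the arrows
visiting box $i$ are then the letters of $Q_{i+1}+k_i$ smaller than $N$. If
the box is white, they all go on, and its weight is $y_{r_i}$. If it is black,
the first of them to be drawn, which has value $r_i$, stops there and the
others go on. A black box that no arrow visits receives $N=r_i$. So the arrows
form a closed trajectory with the required output and weight.

For uniqueness, we use the classical monotonicity argument for queues
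\cite{Loynes}. Fix $\nu<N$, and let $n_i$ be the number of letters $\le\nu$ in
the queue $Q_i$ of a closed trajectory. A black box removes such a letter
whenever one is present, so
\begin{equation}\label{eq:rec}
 n_i=\max(0,\,n_{i+1}+d_i),\qquad d_i=[k_i\le\nu]-[c_i=\bsq].
\end{equation}
If all the $n_i$ were positive, summing over $i$ would give $\sum_id_i=0$,
whereas $\sum_id_i=-(m_{\nu+1}+\cdots+m_N)<0$. Hence $n_i=0$ at some site. If
$n'_i$ are the counts of a second closed trajectory, then $n_i\le n'_i$ at
that site, and \eqref{eq:rec} carries this inequality around the ring. By
symmetry, $n_i=n'_i$ for all $i$. Since this holds for every $\nu<N$, the two
trajectories coincide. This proves \eqref{eq:TrW}, and with it \eqref{eq:AL}.

\section{Concluding remarks}\label{sec:conc}

We have obtained the hat relation, the conjugation relation between the full
Markov matrices, the matrix product form of the stationary state and its
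equivalence with Ayyer and Linusson's algorithm. The only algebra needed is
the pair of identities \eqref{eq:U} and \eqref{eq:V}. The number of species
does not appear in them, because two sites can remove at most two letters from
a priority queue. They also show where the weights come from: the factor $y_s$
carried by a white box cancels the rate $x_s$ of the letter waiting there.

It would be interesting to find a similar argument for the rates
$\tau_a-\nu_b$ studied by Cantini \cite{Can}, which depend on both exchanged
letters. Our proof does not cover them, since merging the two largest species
then no longer gives a Markov process in general.

\end{document}
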